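\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A dichotomy for the mixing time of the Burnside process on double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article proves an upper bound on the mixing time of the Burnside process that holds for every finite group action and is computed from a chain of subgroups. The main application is a dichotomy for double cosets \(H\backslash S_n/K\). Let \(H\) and \(K\) range over a class of finite groups closed under subgroups and quotients. If the class omits even one finite group, then the process mixes in polynomial time from every starting state. If it omits none, then the mixing time can be exponential in \(n\). In particular, the process mixes rapidly for any two solvable subgroups of \(S_n\). As a second application, the Burnside process for unlabeled graphs and hypergraphs is shown to mix in polynomial time from every starting state.
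\end{abstract}

\section{Introduction and main results}

Jerrum \cite{jerrum} proposed the Burnside process as a general method for choosing an orbit of a group action uniformly at random. Goldberg and Jerrum \cite{GJ} showed that it can need exponentially many steps. Since then, rapid mixing has been established one action at a time, and it has remained unclear which features of a group make the process fast. This paper answers that question, at the level of classes of groups, for double cosets in the symmetric group.

Let a finite group \(G\) act on a finite set \(\X\). Write \(G_x\) for the stabilizer of \(x\) and \(\X^g\) for the set of points fixed by \(g\). One step of the Burnside process from \(x\) has two parts:
\begin{enumerate}
\item Draw \(g\) uniformly from \(G_x\).
\item Draw the new state \(y\) uniformly from \(\X^g\).
\end{enumerate}
The transition kernel and its stationary distribution are
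\begin{equation}\label{eq:kernel}
P(x,y)=\frac{1}{|G_x|}\sum_{g\in G_x\cap G_y}\frac{1}{|\X^g|},
\qquad
\pi(x)=\frac{|G_x|}{W},\qquad W=\sum_{x\in\X}|G_x|.
\end{equation}
Every orbit has the same mass under \(\pi\). Convergence is measured by
\[
d(t)=\max_{x\in\X}\Vert P_x^t-\pi\Vert_{\mathrm{TV}},\qquad \tmix=\min\{t:d(t)\le 1/4\}.
\]

Given subgroups \(H,K\le S_n\), the group \(H\times K\) acts on \(S_n\) by \(\sigma^{h,g}=h^{-1}\sigma g\), and the orbits are the double cosets \(H\sigma K\). We call the resulting chain the \emph{Burnside process on \(H\backslash S_n/K\)}. Howes \cite{howes} found its limit profile when \(H=K\) is a Sylow \(p\)-subgroup of \(S_{pk}\) with \(k<p\). That analysis uses the fact that \(H\) is Abelian to describe every intersection \(H\cap\sigma H\sigma^{-1}\), and it leaves the non-Abelian case open. The following theorem needs no description of the intersections.

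\begin{theorem}\label{thm:dichotomy}
Let \(\mathcal C\) be a class of finite groups that is closed under isomorphism, subgroups and quotients.
\begin{enumerate}
\item If some finite group does not belong to \(\mathcal C\), then there is a constant \(c=c(\mathcal C)\) such that, for all \(n\ge2\) and all \(H,K\le S_n\) in \(\mathcal C\), the Burnside process on \(H\backslash S_n/K\) satisfies
\[
\tmix\le n^{c}.
\]
\item If every finite group belongs to \(\mathcal C\), then no such bound holds. There is a constant \(c>0\) such that, for every large even \(n\), some elementary Abelian \(2\)-group \(H\le S_n\) and \(K=S_{n/2}\times S_{n/2}\) give
\[
\tmix\ge e^{cn}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The first part applies to the class of solvable groups. Hence a single exponent works for all pairs of solvable subgroups, and in particular for all \(p\)-subgroups and all primes \(p\). It also applies to groups whose non-Abelian composition factors have bounded order. No assumption is made on how the groups act on \(\{1,\dots,n\}\), and their orders can be exponential in \(n\).
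\item The second part shows that it is not enough to restrict only one of the two subgroups.
\item The bound in the first part cannot be smaller than linear in \(n\). When \(n\) is prime and \(H=K\) is cyclic of order \(n\), the mixing time has order \(n\) by \cite[Theorem~1.1]{howes}.
\end{enumerate}
\end{remark}

A \emph{section} of a group is a quotient of one of its subgroups. The first part of Theorem~\ref{thm:dichotomy} follows from a bound that is uniform in the excluded section.

\begin{theorem}\label{thm:bound}
There is an absolute constant \(C\) with the following property. Let \(k\ge5\) and \(n\ge2\), and suppose that neither of \(H,K\le S_n\) has a section isomorphic to the alternating group \(A_k\). Then the Burnside process on \(H\backslash S_n/K\) satisfies
\[
d(t)\le n!\,\exp\!\big(-t/n^{k^C}\big)\qquad\text{for all } t\ge0 .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
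\item Here \(k\) may grow with \(n\). For instance, the mixing time is quasi-polynomial when \(k\) is bounded by a power of \(\log n\). The example in Theorem~\ref{thm:dichotomy} shows that the dependence on \(k\) must be at least exponential.
\item The exponents produced by the proof are far from optimal, and no claim is made about cutoff.
\item The classification of finite simple groups enters only through a known bound on the orders of primitive groups (Theorem~\ref{thm:BCP}). It is not needed for solvable groups.
\end{enumerate}
\end{remark}

The method is not restricted to double cosets, nor to groups with an excluded section. To illustrate this, we apply it to the classical problem of unlabeled graphs.

\begin{theorem}\label{thm:graphs}
Fix \(u\ge2\) and let \(S_n\) act on the \(u\)-uniform hypergraphs with vertex set \(\{1,\dots,n\}\). The Burnside process satisfies \(\tmix\le n^{2u+3+o(1)}\). In particular, \(\tmix\le n^{7+o(1)}\) for graphs.
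\end{theorem}

Section~\ref{sec:overview} describes the two ideas in the proofs, and Section~\ref{sec:background} reviews earlier work and the required group theory. Section~\ref{sec:chain} proves the general bound. The results on double cosets are proved in Section~\ref{sec:proofs} and the result on graphs in Section~\ref{sec:graphs}. Section~\ref{sec:related} relates the method to other techniques, and Section~\ref{sec:open} lists open questions.

\subsection{Proof overview}\label{sec:overview}

\subsubsection{Removing symmetry one subgroup at a time}

If the first half of a step selects the identity, then the next state is uniform on \(\X\) and the past is forgotten. From a very symmetric state, the chance of this can be as small as \(1/|G|\). We instead force the selected element into smaller and smaller subgroups, resampling the state after each restriction. The cost of one restriction is the amount of symmetry that it removes from a \emph{freshly resampled} state.

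To make this precise, let
\[
G=G^{(0)}\ge G^{(1)}\ge\dots\ge G^{(r)},\qquad r\ge1,
\]
be a chain of subgroups such that \(G^{(r)}\) acts freely on \(\X\). The trivial group is one choice for \(G^{(r)}\). Put \(G^{(i)}_x=G^{(i)}\cap G_x\) and define
\begin{equation}\label{eq:theta}
I_i(x)=\big|G^{(i-1)}_x:G^{(i)}_x\big|,\qquad
\Delta=\max_{i,x}I_i(x),\qquad
\theta_i=\max_{\substack{g\in G^{(i)}\\ \X^g\neq\emptyset}}\ \frac{1}{|\X^g|}\sum_{x\in\X^g}I_i(x).
\end{equation}

\begin{theorem}\label{thm:chain}
For every action and every such chain, set
\[
\kappa=2r^2\Delta\prod_{i=1}^r\theta_i .
\]
Then the spectral gap of the Burnside process is at least \(1/\kappa\), and \(d(t)\le|\X|e^{-t/\kappa}\) for all \(t\ge0\).
\end{theorem}

The worst-case index \(\Delta\) is paid only once. The quantities that are multiplied along the chain are the averages \(\theta_i\), and these can be very close to \(1\).

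\subsubsection{Marked points are hard to move}

For double cosets, the chain is obtained by marking the points of \(\{1,\dots,n\}\) in batches and taking pointwise stabilizers in \(H\). If the selected element fixes all the marked points, then the resampling step shuffles these points uniformly. We must bound the chance that, after the shuffle, a conjugate of \(K\) can copy a given motion of the newest batch while fixing all earlier batches.

The difficulty is that the batch may be sent to unmarked points, where there is no randomness to use. Lemma~\ref{lem:fan} deals with this. If \(K\) excludes a fixed section, then only \(O(\log\log n)\) points of any set can be sent to a prescribed outside point by elements that fix the rest of the set. With a suitable order of the batches, this gives \(\sum_i\log\theta_i=O(\log n)\).

\section{Background}\label{sec:background}

\subsection{The Burnside process}

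By \eqref{eq:kernel},
\begin{equation}\label{eq:flux}
\pi(x)P(x,y)=\frac1W\sum_{g\in G_x\cap G_y}\frac1{|\X^g|},
\end{equation}
so \(P\) is reversible. Moreover,
\[
\langle f,Pf\rangle_\pi=\frac1W\sum_{g:\X^g\ne\emptyset}\frac1{|\X^g|}\Big(\sum_{x\in\X^g}f(x)\Big)^2\ge0,
\]
so the eigenvalues of \(P\) are non-negative. If there are \(Z\) orbits and \(\mathcal O_x\) is the orbit of \(x\), then \(\pi(x)=1/(Z|\mathcal O_x|)\ge|\X|^{-2}\). The standard spectral estimate \cite[Proposition~3]{DS} therefore gives
\begin{equation}\label{eq:spectral}
d(t)\le|\X|\,e^{-\gamma t},
\end{equation}
where \(\gamma\) is the spectral gap.

Feng and Paguyo \cite{FP} survey the actions for which the process has been analyzed. The model-independent bounds reported there, due to Chen, are \((1-1/|G|)^t\) for the process and \((1-1/|\X|)^t\) for its projection to orbits. Both give exponential mixing times in the settings of this paper. For double cosets in \(S_n\), the closest earlier results are those of Howes \cite{howes} on Abelian Sylow subgroups and of Dittmer \cite{dittmer} on sparse contingency tables, where \(H\) and \(K\) are Young subgroups.

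Unlabeled graphs can be sampled efficiently by other means \cite{DW,wormald}. Theorem~\ref{thm:graphs} is a statement about the Markov chain, and its content is that no starting graph traps the process.

\subsection{Groups with an excluded section}

We write \([n]=\{1,\dots,n\}\) and compose permutations as functions. For \(S\subseteq[n]\), the subgroup of \(H\) fixing every point of \(S\) is \(H_{(S)}\), and \(\Sym(S)\) is the group of permutations supported on \(S\). Standard facts about blocks and primitivity can be found in \cite{DM}.

\begin{definition}
Let \(b\ge2\) be an integer. A finite group \(H\) is \emph{\(b\)-bounded} if every primitive permutation group of degree \(D\) that is isomorphic to a section of \(H\) has order at most \(D^b\).
\end{definition}

Sections of \(b\)-bounded groups are \(b\)-bounded. The next theorem is the only substantial input from group theory.

\begin{theorem}\label{thm:BCP}
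\begin{enumerate}
\item \emph{(P\'alfy \cite{palfy}, Wolf \cite{wolf})} A solvable primitive group of degree \(D\) has order at most \(D^4\).
\item \emph{(Babai, Cameron and P\'alfy \cite{BCP}; Liebeck and Shalev \cite{LS})} A primitive group of degree \(D\) with no section isomorphic to \(A_k\) has order at most \(D^{b(k)}\), where one may take \(b(k)=O(k)\).
\end{enumerate}
\end{theorem}

In the second part, the existence of \(b(k)\) is from \cite{BCP}. The linear dependence follows from the linear bound on base size in \cite{LS}, and it is not needed for Theorem~\ref{thm:dichotomy}. Thus solvable groups are \(4\)-bounded, and groups with no section \(A_k\) are \(O(k)\)-bounded.

We also use three standard consequences of the definition. Their proofs are in Appendix~\ref{app:facts}.

\begin{lemma}\label{lem:facts}
Let \(H\) be a \(b\)-bounded permutation group of degree \(D\).
\begin{enumerate}
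\item \(|H|\le2^{bD}\).
\item If \(k\ge3\) and \(A_k\) is a section of \(H\), then \(k\le3b\).
\item If \(H\) is primitive, then every non-identity element moves at least \(\sqrt D/(2b)\) points.
\end{enumerate}
\end{lemma}

\section{The Burnside process along a chain of subgroups}\label{sec:chain}

\subsection{Implementation for double cosets}

A pair \((h,g)\in H\times K\) fixes \(\sigma\) exactly when \(h=\sigma g\sigma^{-1}\). Projection to the first coordinate therefore identifies the stabilizer of \(\sigma\) with
\[
L_\sigma=H\cap\sigma K\sigma^{-1}.
\]
As observed in \cite{DH}, one step consists of drawing \(h\) uniformly from \(L_\sigma\) and multiplying \(\sigma\) on the left by a uniform element of the centralizer of \(h\) in \(S_n\). The second part is immediate from the cycle decomposition of \(h\).

For the first part, suppose that \(H\) has no section \(A_k\), with \(k\) fixed. Luks's algorithm \cite{luks}, together with \cite{BCP}, finds generators of \(L_\sigma\) in polynomial time from generators of \(H\) and \(K\). A uniform element can then be drawn using a stabilizer chain \cite{seress}. So under the hypothesis of Theorem~\ref{thm:bound}, the process samples a double coset to total variation accuracy \(\varepsilon\) in time polynomial in \(n\) and \(\log(1/\varepsilon)\).

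\subsection{Proof of Theorem~\ref{thm:chain}}

We define an auxiliary process. Let \(x_0\) have law \(\pi\). For \(i=1,\dots,r\), draw \(g_i\) uniformly from \(G^{(i)}_{x_{i-1}}\), and then draw \(x_i\) uniformly from \(\X^{g_i}\). Put \(\Theta_i=\theta_1\cdots\theta_i\), with \(\Theta_0=1\). The next lemma says that this process never becomes much more concentrated than the stationary one.

\begin{lemma}\label{lem:density}
For \(0\le i\le r\) and \(x\in\X\),
\begin{equation}\label{eq:density}
\Prob(x_i=x)\le\frac{\Theta_i\,|G^{(i)}_x|}{W}.
\end{equation}
For \(1\le i\le r\) and \(x,y\in\X\),
\begin{equation}\label{eq:congestion}
\Prob(x_{i-1}=x,\ x_i=y)\le\Delta\,\Theta_{i-1}\,\pi(x)P(x,y).
\end{equation}
\end{lemma}

\begin{proof}
For \(i=0\), \eqref{eq:density} is an equality. Suppose that it holds for \(i-1\). For \(g\in G^{(i)}\) and \(x,y\in\X^g\),
\begin{equation}\label{eq:triple}
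\Prob(x_{i-1}=x,\ g_i=g,\ x_i=y)
=\frac{\Prob(x_{i-1}=x)}{|G^{(i)}_x|\,|\X^g|}
\le\frac{\Theta_{i-1}\,I_i(x)}{W\,|\X^g|},
\end{equation}
and all other triples have probability zero. Summing over \(x\in\X^g\) and using the definition of \(\theta_i\) gives \(\Prob(g_i=g,\ x_i=y)\le\Theta_i/W\). Summing this over \(g\in G^{(i)}_y\) gives \eqref{eq:density} for \(i\).

To obtain \eqref{eq:congestion}, bound \(I_i(x)\) by \(\Delta\) in \eqref{eq:triple}, sum over \(g\), and compare with \eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Since \(G^{(r)}\) acts freely, \(g_r\) is always the identity. Hence \(x_r\) is independent of \(x_0\). For \(f:\X\to\mathbb R\), let
\[
\mathcal E(f)=\frac12\sum_{x,y}\pi(x)P(x,y)\big(f(x)-f(y)\big)^2
\]
be the Dirichlet form. By independence, the Cauchy--Schwarz inequality, \eqref{eq:congestion} and the fact that each \(\theta_i\ge1\),
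\[
\Var_\pi(f)\le\E\big(f(x_0)-f(x_r)\big)^2
\le r\sum_{i=1}^r\E\big(f(x_{i-1})-f(x_i)\big)^2
\le2r^2\Delta\,\Theta_r\,\mathcal E(f).
\]
So the spectral gap is at least \(1/\kappa\), and \eqref{eq:spectral} completes the proof.
\end{proof}

\section{Proofs of mixing time results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:bound}}

We will prove the following statement, which does not use Theorem~\ref{thm:BCP}.

\begin{proposition}\label{prop:main}
There is an absolute constant \(C_0\) such that, if \(n\ge2\) and \(H,K\le S_n\) are \(b\)-bounded, then the Burnside process on \(H\backslash S_n/K\) satisfies \(d(t)\le n!\exp(-t/n^{b^{C_0}})\).
\end{proposition}

Lemmas~\ref{lem:fan} and \ref{lem:imitate} limit what a randomly shuffled copy of \(K\) can do to a batch of points. Lemma~\ref{lem:order} uses the structure of \(H\) to choose the order of the batches. Lemmas~\ref{lem:one-step} and \ref{lem:pairs} then bound the product of the \(\theta_i\). Throughout, put
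\[
m=1+b\log_2(b\log_2n).
\]

\begin{definition}
A \emph{fan of size \(f\)} in a permutation group consists of distinct points \(v,u_1,\dots,u_f\) and group elements \(y_1,\dots,y_f\) such that \(y_i(u_i)=v\) and \(y_i(u_j)=u_j\) for all \(j\ne i\).
\end{definition}

The group \(S_n\) has a fan of size \(n-1\). In a \(b\)-bounded group, fans are much smaller.

\begin{lemma}\label{lem:fan}
Every fan in a \(b\)-bounded subgroup of \(S_n\) has size at most \(m\).
\end{lemma}

\begin{proof}
Suppose that there is a fan of size \(f\ge1\). For \(1\le j\le f\), let \(\nu_j\) be the least degree of a \(b\)-bounded permutation group with a fan of size \(j\). Then \(2\le\nu_j\le n\). Fix \(j\), and let \(Q\) be such a group of degree \(\nu_j\), with a fan \(v,u_1,\dots,u_j\).

We claim that \(Q\) is primitive. The points of the fan lie in one orbit, so \(Q\) is transitive by minimality. Suppose that it has a nontrivial block system. If the points of the fan lie in distinct blocks, then the action on blocks has a fan of size \(j\), contradicting minimality.

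So some block \(\Gamma\) contains two points of the fan. If these are \(u_i\) and \(u_l\), then \(y_i\) fixes \(u_l\) and hence preserves \(\Gamma\), so \(v=y_i(u_i)\in\Gamma\). In every case, then, \(\Gamma\) contains \(v\) and some \(u_l\). For each \(i\ne l\), the element \(y_i\) fixes \(u_l\) and preserves \(\Gamma\), so \(u_i=y_i^{-1}(v)\in\Gamma\). The whole fan lies in \(\Gamma\), and each \(y_i\) preserves \(\Gamma\). The group induced on \(\Gamma\) by its setwise stabilizer contradicts minimality. This proves the claim.

For \(0\le i\le j\), let \(Q_i\) be the pointwise stabilizer of \(u_{i+1},\dots,u_j\) in \(Q\). For \(i\ge1\), this group contains \(y_1,\dots,y_i\), so its action on the orbit of \(u_i\) has a fan of size \(i\). Hence \(|Q_i:Q_{i-1}|\ge\nu_i\), and
\[
\nu_1\nu_2\cdots\nu_j\le|Q|\le\nu_j^{\,b}.
\]
Put \(a_j=\log_2(\nu_1\cdots\nu_j)\). Then \(a_1\ge1\), and for \(j\ge2\),
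\[
a_j-a_{j-1}=\log_2\nu_j\ge a_j/b\ge a_{j-1}/b.
\]
It follows that \(2^{(f-1)/b}\le(1+1/b)^{f-1}\le a_f\le b\log_2n\), which gives \(f\le m\).
\end{proof}

The next lemma turns this into a probability estimate.

\begin{lemma}\label{lem:imitate}
Let \(K\le S_n\) be \(b\)-bounded, let \(S,B\subseteq[n]\) be disjoint, and put \(s=|S|\ge1\). Let \(x\in S_n\) fix every point of \(S\). For \(\tau\) uniform in \(\Sym(S\cup B)\), let \(q(x)\) be the probability that some element of \(\tau K\tau^{-1}\) agrees with \(x\) on \(S\cup B\).
\begin{enumerate}
\item If \(A\subseteq B\) has \(t\ge1\) elements and \(x(A)\cap A=\emptyset\), then \(q(x)\le(2tm/s)^t\).
\item If \(x\) preserves \(B\) and acts on it as a transposition or a \(3\)-cycle, then \(q(x)\le3b/s\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(\rho=\tau^{-1}\). The event in question is that some \(y\in K\) satisfies
\begin{equation}\label{eq:agree}
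y(\rho(a))=\rho(x(a))\qquad\text{for all }a\in S\cup B.
\end{equation}

For the first part, condition on the restriction of \(\rho\) to \(B\setminus A\). This determines the set \(F=\rho(S\cup A)\). For \(a\in A\), the point \(x(a)\) lies outside \(S\cup A\). So the point \(v_a=\rho(x(a))\) is also determined, and it lies outside \(F\). The tuple \((\rho(a))_{a\in A}\) is uniform among the \(t\)-tuples of distinct points of \(F\), and there are at least \(s^t\) such tuples.

For \(v\notin F\), let \(U(v)\) be the set of \(u\in F\) for which some \(y_u\in K\) sends \(u\) to \(v\) and moves at most \(t\) points of \(F\). If \eqref{eq:agree} holds, then \(y\) fixes \(\rho(S)\) pointwise, and so \(\rho(a)\in U(v_a)\) for all \(a\in A\). It is therefore enough to show that \(|U(v)|\le2tm\).

Choose one \(y_u\) for each \(u\in U(v)\). Join distinct \(u,u'\in U(v)\) if \(y_u\) moves \(u'\) or \(y_{u'}\) moves \(u\). This graph has average degree at most \(2(t-1)\). By Tur\'an's theorem, it has an independent set of size at least \(|U(v)|/(2t-1)\). Such a set forms a fan with \(v\), so Lemma~\ref{lem:fan} gives \(|U(v)|\le(2t-1)m\).

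For the second part, take \(A=\{a\}\), where \(a\in B\) is moved by \(x\), and condition in the same way. Then \(u=\rho(a)\) is uniform on a set of \(s+1\) points. Equation \eqref{eq:agree} says that \(y\) preserves \(S\cup B\) and acts on it as \((u\ v)\) or as \((u\ v\ w)\), where \(v\) and \(w\) are determined by the conditioning. If this is possible for \(l\ge2\) values of \(u\), then the resulting permutations generate \(S_{l+1}\) or \(A_{l+2}\), which is therefore a section of \(K\). Lemma~\ref{lem:facts} gives \(l\le3b\).
\end{proof}

Suppose that \(x\) moves \(j\) points of \(B\). Join two of these points when \(x\) sends one to the other. The resulting graph has maximum degree at most two, so it has an independent set of size at least \(j/3\). Hence
\begin{equation}\label{eq:third}
\text{the first part of Lemma~\ref{lem:imitate} applies for every integer } 1\le t\le\lceil j/3\rceil .
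\end{equation}

We now turn to \(H\). After passing to a subgroup of polynomial index, its orbits can be listed so that none is larger than the union of its predecessors.

\begin{lemma}\label{lem:order}
Let \(H\le S_n\) be \(b\)-bounded. There is a subgroup \(H'\le H\) of index at most \(n^b\) whose orbits can be listed as \(O_1,O_2,\dots\), with \(|O_1|=1\) and
\begin{equation}\label{eq:slow-growth}
|O_j|\le|O_1|+\dots+|O_{j-1}|\qquad\text{for all }j\ge2.
\end{equation}
\end{lemma}

\begin{proof}
Let \(O\) be a largest orbit of \(H\), and let \(\Gamma_0\subset\Gamma_1\subset\dots\subset\Gamma_l=O\) be a maximal chain of blocks, with \(|\Gamma_0|=1\). Call the translates of \(\Gamma_{j-1}\) inside \(\Gamma_j\) the children of \(\Gamma_j\), and let \(D_j\) be their number. The setwise stabilizer of \(\Gamma_j\) acts primitively on these children, so the kernel of this action has index at most \(D_j^b\) in the stabilizer.

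Let \(H'\) be the subgroup that preserves every child of every \(\Gamma_j\). Imposing these conditions for \(j=l,l-1,\dots,1\) in turn shows that \(|H:H'|\le\prod_jD_j^b\le n^b\).

List \(\Gamma_0\) first, then the other children of \(\Gamma_1\), then the other children of \(\Gamma_2\), and so on, and finally the other orbits of \(H\). These sets are \(H'\)-invariant, they partition \([n]\), and they satisfy \eqref{eq:slow-growth}. Splitting each of them into \(H'\)-orbits preserves \eqref{eq:slow-growth}.
\end{proof}

We can now construct the chain. Fix \(H'\) as in Lemma~\ref{lem:order}, and set
\[
T=4b,\qquad D_0=576b^4,\qquad s_0=(24D_0m)^4 .
\]
Let \(B_1\) be the shortest initial union \(O_1\cup\dots\cup O_j\) with at least \(s_0\) points, or let \(B_1=[n]\) if \(n<s_0\). By \eqref{eq:slow-growth}, \(|B_1|\le2s_0\).

Divide each remaining orbit into batches as follows. An orbit of size one is a single batch. In a larger orbit, choose a block of \(H'\) that is minimal among blocks with more than one point, and take its translates as the batches. The setwise stabilizer in \(H'\) of such a batch acts primitively on it. List the batches as \(B_2,\dots,B_r\), one orbit after another in the order of Lemma~\ref{lem:order}. Note that \(r\le n\).

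Put \(H_0=H\), and for \(1\le i\le r\) put
\[
H_i=H'_{(B_1\cup\dots\cup B_i)} .
\]
Define \(G^{(i)}=H_i\times K\) for \(0\le i\le r\). Since \(H_r\) is trivial, \(G^{(r)}\) acts freely on \(S_n\). In the notation of \eqref{eq:theta},
\[
I_i(\sigma)=\big|H_{i-1}\cap\sigma K\sigma^{-1}:H_i\cap\sigma K\sigma^{-1}\big|\le|H_{i-1}:H_i| .
\]
The set \(B_1\) is \(H'\)-invariant, so Lemma~\ref{lem:facts} gives
\begin{equation}\label{eq:first}
\theta_1\le|H:H_1|\le n^b\,2^{2bs_0}.
\end{equation}

For \(i\ge2\), put \(s_i=|B_1\cup\dots\cup B_{i-1}|\ge s_0\). By \eqref{eq:slow-growth}, the \(H'\)-orbit containing \(B_i\) has at most \(s_i\) points. The index \(|H_{i-1}:H_i|\) is the number of distinct restrictions to \(B_i\) of elements of \(H_{i-1}\). There are at most \(s_i\) possible images of \(B_i\), and at most \(|B_i|^b\) restrictions with a given image. Therefore
\begin{equation}\label{eq:index}
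|H_{i-1}:H_i|\le s_i^{\,b+1}\qquad(i\ge2).
\end{equation}
If \(|B_i|=2\), let \(N_i\) be the number of images of the set \(B_i\) under \(H_{i-1}\). Otherwise put \(N_i=1\).

\begin{lemma}\label{lem:one-step}
For \(2\le i\le r\),
\[
\theta_i\le1+\frac{3D_0^4}{s_i}+\frac{32m^2(N_i-1)}{s_i^2}.
\]
\end{lemma}

\begin{proof}
Write \(S=B_1\cup\dots\cup B_{i-1}\), \(B=B_i\), \(s=s_i\) and \(D=|B|\). If \(D=1\), then \(H_{i-1}=H_i\) and there is nothing to prove. Assume that \(D\ge2\).

Fix \((h,g)\in H_i\times K\) with a nonempty fixed set, and let \(\sigma\) be uniform on this set. Every \(\tau\in\Sym(S\cup B)\) commutes with \(h\), so left multiplication by \(\tau\) preserves the fixed set. We may therefore write \(\sigma=\tau\sigma_0\), where \(\sigma_0\) is uniform on the fixed set and \(\tau\) is independent and uniform on \(\Sym(S\cup B)\). Condition on \(\sigma_0\), and define \(q\) by applying Lemma~\ref{lem:imitate} to the group \(\sigma_0K\sigma_0^{-1}\).

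The index \(I_i(\sigma)\) counts the restrictions to \(B\) of the elements of \(H_{i-1}\cap\sigma K\sigma^{-1}\). Hence
\[
\E[I_i(\sigma)\mid\sigma_0]\le1+\sum_xq(x),
\]
where \(x\in H_{i-1}\) runs through one representative of each non-identity restriction to \(B\). Let \(j\) be the number of points of \(B\) moved by \(x\). Since \(B\) is a block, \(x(B)\) is equal to \(B\) or disjoint from it. We split the sum into four parts, using throughout that
\[
s^{1/4}\ge24D_0m=(3T)^3\cdot2Tm.
\]

\emph{Case 1: \(j\ge3T\).} By \eqref{eq:third}, \(q(x)\le(2Tm/s)^T\le s^{-3b}\). By \eqref{eq:index}, these terms contribute at most \(s^{1-2b}\le1/s\).

\emph{Case 2: \(j<3T\) and \(x(B)=B\).} The restriction belongs to a \(b\)-bounded primitive group of degree \(D\). Lemma~\ref{lem:facts} gives \(\sqrt D/(2b)<12b\), that is, \(D<D_0\). There are at most \(D_0^3\) restrictions with \(j\in\{2,3\}\), and each has \(q(x)\le3b/s\). For each \(j\ge4\) there are at most \(D_0^j\) restrictions. Taking \(t=\lceil j/3\rceil\le T\) shows that each has \(q(x)\le s^{-3t/4}\le s^{-j/4}\). The total contribution is at most
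\[
\frac{3bD_0^3}{s}+\sum_{j\ge4}\big(D_0s^{-1/4}\big)^j\le\frac{3bD_0^3+2D_0^4}{s}.
\]

\emph{Case 3: \(x(B)\cap B=\emptyset\) and \(3\le D<3T\).} Take \(t=\min\{D,T\}\), so that \(t\ge3\) and \(D\le3t\). Any \(t\) points of \(B\) can serve as the set \(A\) in Lemma~\ref{lem:imitate}. There are at most \(s\,D!\le s(3T)^{3t}\) restrictions, and together they contribute at most
\[
s\Big(\frac{(3T)^3\cdot2Tm}{s}\Big)^t\le s^{1-3t/4}\le\frac1s .
\]

\emph{Case 4: \(x(B)\cap B=\emptyset\) and \(D=2\).} There are at most \(2(N_i-1)\) restrictions. Taking \(A=B\) shows that each has \(q(x)\le16m^2/s^2\).

These cases cover every term, because \(j=D\) when \(x(B)\cap B=\emptyset\). Adding them and using \(2+3bD_0^3\le D_0^4\) proves the lemma.
\end{proof}

An individual \(N_i\) can be comparable to \(s_i\). The bound on the order of \(H'\) shows that this cannot happen too often.

\begin{lemma}\label{lem:pairs}
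We have \(\displaystyle\sum_{i=2}^r\frac{N_i-1}{s_i^2}\le4b\,(1+\log\log_2n)\).
\end{lemma}

\begin{proof}
For an integer \(l\) with \(1\le l\le\log_2n\), let \(J_l=\{i\ge2:2^l\le s_i<2^{l+1}\}\). Suppose that \(J_l\) is nonempty, and let \(i^*\) be its largest element. By \eqref{eq:slow-growth}, the set \(B_1\cup\dots\cup B_{i^*}\) is contained in an \(H'\)-invariant set of at most \(2s_{i^*}<2^{l+2}\) points. Since \(N_i\le|H_{i-1}:H_i|\), Lemma~\ref{lem:facts} gives
\[
\sum_{i\in J_l}\log_2N_i\le\log_2|H':H_{i^*}|\le b\,2^{l+2}.
\]
For \(i\in J_l\) we have \(1\le N_i\le s_i/2<2^l\). Concavity of the logarithm then gives \(N_i-1\le(2^l/l)\log_2N_i\). Consequently,
\[
\sum_{i\in J_l}\frac{N_i-1}{s_i^2}\le2^{-2l}\cdot\frac{2^l}{l}\cdot b\,2^{l+2}=\frac{4b}{l}.
\]
Summing over \(l\) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The numbers \(s_2,\dots,s_r\) are distinct integers between \(2\) and \(n\), so \(\sum_i1/s_i\le\log n\). Combining \eqref{eq:first} with Lemmas~\ref{lem:one-step} and \ref{lem:pairs} gives
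\[
\sum_{i=1}^r\log\theta_i\le b\log n+2bs_0+3D_0^4\log n+128\,bm^2(1+\log\log_2n).
\]
We have \(D_0=O(b^4)\), \(s_0=O(b^{16}m^4)\) and \(m=O\big(b^2(1+\log_2\log_2n)\big)\). Every fixed power of \(1+\log_2\log_2n\) is \(O(\log n)\). So the right-hand side is at most \(b^{O(1)}\log n\), with absolute implied constants.

By \eqref{eq:first} and \eqref{eq:index}, \(\log\Delta\) satisfies a bound of the same form, and \(r\le n\). Hence \(\kappa\le n^{b^{C_0}}\) for an absolute constant \(C_0\). Now apply Theorem~\ref{thm:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By Theorem~\ref{thm:BCP}, both \(H\) and \(K\) are \(b\)-bounded with \(b=O(k)\). The result follows from Proposition~\ref{prop:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dichotomy}}

The lower bound uses a pair of subgroups for which \(L_\sigma\) is almost always trivial but has large expected order. The states with trivial stabilizer then form a trap of small stationary mass. This is a first-order phase transition, the same mechanism that Goldberg and Jerrum \cite{GJ} used for an action on words.

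\begin{lemma}\label{lem:trap}
Let \(H,K\le S_n\), let \(\sigma\) be uniform on \(S_n\), and suppose that \(\varepsilon=\Prob(L_\sigma\ne1)<1\). Then, for all \(t\ge0\),
\[
d(t)\ge1-t\varepsilon-\frac1{\E|L_\sigma|}.
\]
\end{lemma}

\begin{proof}
Let \(A\) be the set of permutations with trivial stabilizer. From a state in \(A\), the next state is uniform on \(S_n\). So the process started in \(A\) is still in \(A\) at time \(t\) with probability at least \(1-t\varepsilon\). On the other hand, \(\pi(A)=|A|/W\le n!/W=1/\E|L_\sigma|\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that some finite group is not in \(\mathcal C\). That group embeds in \(A_k\) for some \(k\ge5\). By the closure properties, no member of \(\mathcal C\) has a section isomorphic to \(A_k\). Theorem~\ref{thm:bound} gives \(\tmix\le\lceil n^{k^C}\log(4\cdot n!)\rceil\), which proves the first part.

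For the second part, write \(n=2N\) and divide \([n]\) into \(N\) pairs. The transpositions of these pairs generate a copy of \(\mathbb F_2^N\). Let \(H\) be a subspace of dimension \(e=\lfloor0.45N\rfloor\), to be chosen below, and let \(K\) be the setwise stabilizer of \([N]\).

For uniform \(\sigma\), the set \(Y=\sigma([N])\) is a uniform \(N\)-subset of \([n]\). Let \(M\) be the set of pairs that lie entirely inside or entirely outside \(Y\). Then \(L_\sigma\) consists of the vectors of \(H\) supported on \(M\), so \(|L_\sigma|\ge2^{e-(N-|M|)}\). The sum of \(2^{-(N-|M|)}\) over all \(N\)-subsets is the coefficient of \(z^N\) in \((1+z+z^2)^N\). This is the largest of \(2N+1\) coefficients whose sum is \(3^N\). Therefore, for every choice of \(H\),
\[
\E|L_\sigma|\ge\frac{2^e\,3^N}{(2N+1)\,4^N},
\]
which tends to infinity because \(2^{0.45}>4/3\).

Now choose \(H\) uniformly among the subspaces of dimension \(e\). Each nonzero vector belongs to \(H\) with probability at most \(2^{e-N}\). Given a set \(M\) with \(|M|\le0.52N\), the chance that \(L_\sigma\ne1\) is therefore at most \(2^{-0.03N}\).

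For a uniform subset of \([n]\) of unrestricted size, \(|M|\) is binomial with parameters \(N\) and \(1/2\). Such a subset has size \(N\) with probability at least \(1/(2N+1)\). Hoeffding's inequality thus gives
\[
\Prob(|M|>0.52N)\le(2N+1)\exp(-0.0008N).
\]
Averaging over \(H\) shows that some \(H\) has \(\varepsilon\le\exp(-c'n)\), for an absolute \(c'>0\) and all large \(N\). By Lemma~\ref{lem:trap}, \(d(t)\ge1/2\) whenever \(t\le\exp(c'n)/4\) and \(N\) is large. This proves the second part.
\end{proof}

\section{Example: unlabeled graphs}\label{sec:graphs}

Let \(S_n\) act on the graphs with vertex set \([n]\), and let \(G^{(i)}\) be the pointwise stabilizer of \([i]\). Then \(I_i(x)\) is the size of the orbit of the vertex \(i\) under the automorphisms of \(x\) that fix \([i-1]\) pointwise.

Fix \(i\ge3\) and \(g\in G^{(i)}\). A uniform graph in \(\X^g\) contains each \(\langle g\rangle\)-orbit of pairs independently with probability \(1/2\). The orbit of \(i\) just described is a union of cycles of \(g\). For a cycle \(Y\) of \(g\) outside \([i]\), let \(E_Y\) be the event that \(Y\) is contained in this orbit. Then
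\begin{equation}\label{eq:orbit-mean}
\E I_i=1+\sum_Y|Y|\,\Prob(E_Y).
\end{equation}
We bound \(\Prob(E_Y)\) in two ways. Long cycles are distinguished from a fixed vertex by the spectrum, and short cycles by their neighborhoods. Below, \(\varphi\) is Euler's function.

\begin{lemma}\label{lem:long}
If \(|Y|=\ell\ge3\), then \(\Prob(E_Y)\le n^2\,2^{1-\varphi(\ell)/2}\).
\end{lemma}

\begin{proof}
Let \(A\) be the adjacency matrix, and let \(\zeta\) be a primitive \(\ell\)th root of unity. Let \(V_1,V_\zeta\subseteq\mathbb C^n\) be the eigenspaces of the permutation matrix of \(g\) for the eigenvalues \(1\) and \(\zeta\). Both are \(A\)-invariant. Fix \(w\in Y\) and put
\[
\psi=\ell^{-1/2}\sum_{t=0}^{\ell-1}\zeta^{-t}e_{g^t(w)}\in V_\zeta .
\]

Let \(\Lambda\) be the set of eigenvalues of \(A\) on \(V_1\). The basis vector \(e_i\) lies in \(V_1\), so it is annihilated by \(\prod_{\lambda\in\Lambda}(A-\lambda)\). Automorphisms commute with this matrix. On \(E_Y\), it therefore annihilates \(e_{w'}\) for every \(w'\in Y\), and hence it annihilates \(\psi\). So on \(E_Y\), the matrix \(A\) has an eigenvector in \(V_\zeta\) that is not orthogonal to \(\psi\) and has eigenvalue in \(\Lambda\).

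Write \(A=A_0+A_Y\), where \(A_Y\) records the edges inside \(Y\). These edges form a circulant graph with a symmetric connection set \(R\subseteq(\mathbb Z/\ell\mathbb Z)\setminus\{0\}\). Condition on \(A_0\). The restriction of \(A_Y\) to \(V_1\) depends only on \(|R|\). So \(\Lambda\) is contained in a set \(\Lambda^*\) of at most \(n^2\) real numbers that is determined by \(A_0\). The restriction of \(A_Y\) to \(V_\zeta\) is \(z\psi\psi^*\), where \(z=\sum_{t\in R}\zeta^t\) is real.

For a given real \(\lambda\), at most one real \(z\) allows \(A_0+z\psi\psi^*\) to have a \(\lambda\)-eigenvector in \(V_\zeta\) that is not orthogonal to \(\psi\). Indeed, if \(\phi\) and \(\phi'\) are such eigenvectors for \(z\) and \(z'\), then self-adjointness gives
\[
(z-z')\langle\phi,\psi\rangle\langle\psi,\phi'\rangle=0.
\]
Hence \(E_Y\) forces \(z\) into a set of at most \(n^2\) values determined by \(A_0\).

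The number \(\zeta+\zeta^{-1}\) has degree \(\varphi(\ell)/2\) over \(\mathbb Q\), and \(\zeta^t+\zeta^{-t}\) is a polynomial of degree \(t\) in it. So the numbers \(\zeta^t+\zeta^{-t}\) with \(1\le t<\varphi(\ell)/2\) are linearly independent over \(\mathbb Q\). Each of them is included in \(z\) independently with probability \(1/2\). Thus \(z\) takes any given value with probability at most \(2^{1-\varphi(\ell)/2}\).
\end{proof}

\begin{lemma}\label{lem:short}
If \(g\) has \(c\) cycles outside \([i]\), then \(\Prob(E_Y)\le2^{2-i}/c\) for each such cycle \(Y\).
\end{lemma}

\begin{proof}
Fix \(w\in Y\), and write \(N(v)\) for the neighborhood of a vertex \(v\). On \(E_Y\), the vertices \(i\) and \(w\) have the same neighbors in \([i-1]\). This has probability \(2^{1-i}\), and it depends only on the edges inside \([i]\cup Y\). Condition on those edges. On \(E_Y\) we also have
\begin{equation}\label{eq:codegree}
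|N(a)\cap N(i)|=|N(a)\cap N(w)|\qquad\text{for }a=1,2.
\end{equation}

For each of the other \(c-1\) cycles \(Y'\) outside \([i]\), put
\[
\delta_{Y'}=|N(i)\cap Y'|-|N(w)\cap Y'|.
\]
The first term is equally likely to be \(0\) or \(|Y'|\), independently of the second. The variables \(\delta_{Y'}\) are independent. So the number \(J\) of nonzero \(\delta_{Y'}\) stochastically dominates a binomial variable with parameters \(c-1\) and \(1/2\). In particular, \(\E[1/(J+1)]\le2/c\).

Condition further on all the \(\delta_{Y'}\). Each equation in \eqref{eq:codegree} prescribes the value of \(\sum_{Y'}\xi_{a,Y'}\delta_{Y'}\), where the independent fair bit \(\xi_{a,Y'}\) records whether \(a\) is joined to \(Y'\). By the Littlewood--Offord inequality of Erd\H{o}s \cite{erdos}, each equation holds with probability at most
\[
\binom{J}{\lfloor J/2\rfloor}2^{-J}\le(J+1)^{-1/2}.
\]
The two equations are conditionally independent. Hence \(\Prob(E_Y)\le2^{1-i}\,\E[1/(J+1)]\le2^{2-i}/c\).
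\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
First take \(u=2\), and put \(\ell^*=200(\log_2n)^2\). Since \(\varphi(\ell)\ge\sqrt{\ell/2}\), Lemma~\ref{lem:long} gives \(\Prob(E_Y)\le n^{-2}\) whenever \(|Y|\ge\ell^*\). Applying Lemma~\ref{lem:short} to the other cycles in \eqref{eq:orbit-mean} gives
\[
\theta_i\le1+\frac1n+4\ell^*2^{-i}\qquad(i\ge3).
\]
Therefore
\[
\prod_{i\ge3}\theta_i\le\exp\big(O((\log\ell^*)^2)\big)=n^{o(1)}.
\]

For general \(u\), use the same chain. The \emph{link} of a hypergraph is the graph on \([n]\setminus[u-2]\) whose edges are the pairs that form a hyperedge together with \([u-2]\). If \(g\) fixes \([u-2]\) pointwise, then the link of a uniform \(g\)-invariant hypergraph is a uniform \(g\)-invariant graph. Every automorphism of the hypergraph that fixes \([u-2]\) pointwise is an automorphism of the link. So the graph estimate gives \(\prod_{i>u}\theta_i=n^{o(1)}\).

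Finally, \(\theta_1,\dots,\theta_u\), \(\Delta\) and \(r\) are all at most \(n\). Thus \(\kappa\le n^{u+3+o(1)}\). Since \(\log|\X|\le n^u\), Theorem~\ref{thm:chain} gives the result.
\end{proof}

\section{Related methods}\label{sec:related}

The auxiliary process in Section~\ref{sec:chain} is a multicommodity flow in the sense of Diaconis and Stroock \cite{DS} and Sinclair \cite{sinclair}, and \eqref{eq:congestion} bounds its congestion. What is specific to the Burnside process is that one of its steps can be restricted to a subgroup. The resampling half of that step then replaces a worst-case index by an average.

Marking points until no symmetry remains is familiar from stabilizer chains \cite{seress} and from graph isomorphism testing \cite{luks}. Identifying the vertices of a random graph by their adjacency to a few marked vertices goes back to Babai, Erd\H{o}s and Selkow \cite{BES}. Lemma~\ref{lem:long} starts from the standard fact that vertices in the same orbit have the same spectral measure.

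Howes \cite{howes} treats the first visit to a state with trivial stabilizer as an approximate strong stationary time, and computes its law through a lumping. The present argument also aims at the identity element, but it does not follow the typical trajectory of the chain. This is why it needs no lumping, and also why it does not give a limit profile.

Diaconis, Giannelli, Guralnick, Law, Navarro, Sambale and Spink \cite{DGG} proved that two random Sylow \(p\)-subgroups of \(S_n\) usually intersect trivially when \(p\) is odd. Eberhard \cite{eberhard} found the limiting probability for \(p=2\). Information of this kind does not by itself imply rapid mixing. In the slow example of Theorem~\ref{thm:dichotomy}, the intersection is trivial except with exponentially small probability.

\section{Open questions}\label{sec:open}

Theorem~\ref{thm:dichotomy} decides when there is a polynomial bound, but it does not identify the exponent. The example of a cyclic group of prime order suggests the following question.

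\begin{question}
For a class \(\mathcal C\) as in the first part of Theorem~\ref{thm:dichotomy}, is \(\tmix=O_{\mathcal C}(n)\)? Is \(\tmix=O(n)\) for unlabeled graphs?
\end{question}

In the slow example, \(K\) has large alternating composition factors. Linear groups of large dimension have large alternating sections without having such factors, and Theorem~\ref{thm:bound} gives no polynomial bound for them.

\begin{question}
Is the mixing time on \(H\backslash S_n/K\) polynomial when the alternating composition factors of \(H\) and \(K\) have bounded degree?
\end{question}

Theorem~\ref{thm:graphs} concerns one family of primitive groups acting on binary words, namely \(S_n\) acting on the \(u\)-subsets of \([n]\).

\begin{question}
For every primitive group of degree \(N\), does the Burnside process on binary words of length \(N\) mix in \(N^{O(1)}\) steps?
\end{question}

\appendix
\section{Proof of Lemma~\ref{lem:facts}}\label{app:facts}

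For the first part, we show by induction on \(D\) that a \(b\)-bounded group of degree \(D\) with \(o\) orbits has order at most \(2^{b(D-o)}\). This is clear for \(D=1\). An intransitive group embeds in the product of the groups induced on its orbits, so that case follows by induction.

A transitive group with \(D\ge2\) acts primitively on some system of \(D'\ge2\) blocks, which may be singletons. The kernel of this action has at least \(D'\) orbits, so the intransitive case applies to it. Since \(D'\le2^{D'-1}\), the order of the group is at most
\[
(D')^b\,2^{b(D-D')}\le2^{b(D-1)}.
\]

For the second part, \(A_k\) is primitive of degree \(k\), so \(k!/2\le k^b\). We have \(k!/2\ge k^{k/3}\) for all \(k\ge3\). This is an equality for \(k=3\), and for \(k\ge4\) it follows from \(k!\ge k^{k/2}\). Hence \(k\le3b\).

For the third part, repeatedly choose a point moved by the pointwise stabilizer of the points already chosen. Each choice at least halves the stabilizer. This produces a set \(F\) with \(H_{(F)}=1\) and
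\[
|F|\le\log_2|H|\le b\log_2D\le2b\sqrt D.
\]
Every translate of \(F\) also has trivial pointwise stabilizer, so it meets the support of any non-identity element \(x\). If \(x\) moves \(j\) points, then by transitivity a uniformly chosen translate meets the support in \(|F|j/D\) points on average. Hence \(j\ge D/|F|\ge\sqrt D/(2b)\). \qed

\end{document}
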